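# Microwave-Optical Bell Pairs at the Cooperativity Limit Using a Filtered Kerr Blockade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation-based quantum transduction consumes microwave-optical Bell pairs. A microwave Kerr nonlinearity can turn spontaneous parametric down-conversion (SPDC) into a deterministic source of such pairs, but the existing protocol needs an optical linewidth far below both the pump coupling and the Kerr shift. In this work, we remove both requirements by placing a passive microwave filter between the transducer and a transmon. For long pulses and a coherent transmon, we prove that an infidelity of at most $(1-\eta)/2+0.194\,\eta/C$ is attainable at any optical linewidth and any Kerr strength. Here $\eta$ is the optical escape efficiency and $C\ge1$ is the intrinsic cooperativity. We also prove that at large $C$ no microwave circuit or pump waveform can lower this infidelity by more than a constant factor, and that direct conversion with the same $\eta$ and $C$ always gives a larger one. The blockade extends to dual-rail encoding.

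---

*Introduction*—Superconducting processors can join an optical quantum network only through a coherent microwave-optical interface [1,2]. A red-detuned pump provides one by converting photons directly [3,4]. A blue-detuned pump instead creates entangled photons, which can then be used for teleportation [5]. Such entanglement has been observed [6,7], but an SPDC source also emits multiple pairs. Heralding removes this error at the price of a success probability near 20% [8]. A recent pump-free proposal uses spins or atoms and succeeds with probability at most 1/2 per attempt [9].

Li, Yuan, Wang, Zhong, and Jiang [10] showed that SPDC becomes deterministic when the microwave mode has a strong Kerr nonlinearity $\chi$. For pump coupling $g$ and equal optical and microwave linewidths $\kappa=\kappa_c+\kappa_i$ (coupling plus intrinsic loss), their fitted infidelity is

$$1-F\approx0.02\frac{\kappa_c}{g}+0.36\frac{\kappa_i}{g}+0.68\frac{\kappa_i}{\kappa}+0.18\frac{g^2}{\chi^2}.\tag{1}$$

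The protocol requires $\kappa\ll g\ll\chi$. Even without intrinsic loss, Eq. (1) has a floor of order $(\kappa/\chi)^{2/3}$. The blockade disappears once the optical linewidth exceeds $\chi$, and Ref. [10] notes that the required combination of linewidth and nonlinearity is hard to realize.

In this paper, we let a microwave filter resolve the Kerr shift, so that the optical cavity no longer has to. We bound the error of the full non-Markovian dynamics. The Kerr floor is absent, and the error from microwave loss falls as $1/g^2$ instead of $1/g$. A converse bound shows that this scaling is optimal.

Several ingredients are known. Stannigel *et al.* [3] treated a red-detuned transducer as a reservoir for a weakly coupled qubit. Our circuit draws on Purcell filters [11], dark-mode transfer [12], frequency-selective pumping [13], and two-path cancellation of a coupling [14]. We use them to obtain a stable blue-detuned source whose blockade does not rely on the optical linewidth.

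*Two-mode squeezing with a filtered Kerr nonlinearity.*—The transducer has an optical mode $a$ of linewidth $\kappa_o=\kappa_{o,c}+\kappa_{o,i}$ and a linear microwave mode $b$ with intrinsic loss rate $\kappa_b$. We define

$$\eta=\frac{\kappa_{o,c}}{\kappa_o},\qquad\Gamma=\frac{4g^2}{\kappa_o},\qquad C=\frac{\Gamma}{\kappa_b}.\tag{2}$$

The filter consists of three resonators $c_1,c_2,c_3$ at the frequency of $b$. Only $c_2$ is damped, at rate $8G$. The transmon $q$ has a finite number $d\ge3$ of levels and Kerr coefficient $\chi>0$. In the rotating frame,

$$\begin{aligned}H={}&-g(a^\dagger b^\dagger+ab)+G\,(b^\dagger c_1+2c_1^\dagger c_2+c_2^\dagger c_3+\text{h.c.})\\&-\chi\,q^\dagger q^\dagger qq+J(t)\,(q^\dagger c_1+c_1^\dagger q).\end{aligned}\tag{3}$$

All inputs are in vacuum, as in the main text of Ref. [10]. The pump is constant, and the linear modes start in their stationary state. This state exists (Appendix A) whenever

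$$G\ge8\max\{\kappa_b,\ \min(\Gamma,g)\}.\tag{4}$$

The transmon starts in $|0\rangle$ and is coupled with strength $J$ during $0<t<\tau$. We denote by $F$ the fidelity of one outgoing optical temporal mode and the transmon to $|\Phi\rangle=(|0,0\rangle+|1,1\rangle)/\sqrt2$, up to a known phase. No post-selection is made.

The filter has three effects. It damps the microwave photons that the pump creates away from the transmon frequency, which prevents self-oscillation. At the transmon frequency, $c_3$ forces the amplitude of $c_2$ to vanish, so the transmon sees only the optical gain $\Gamma$ and the loss $\kappa_b$. Finally, the filter transmits very little at the $1\to2$ transition, which is detuned by $2\chi$.

The transmon is therefore excited at rate $\gamma=\Gamma J^2/G^2$ while one optical photon is emitted. It leaves $|1\rangle$ at rate $\epsilon\gamma$, where

$$\epsilon=\frac1C+2B(2\chi),\qquad B(\omega)\le\frac{16G^4}{(G^2+\omega^2)^2}\cdot\frac{\kappa_o^2}{\kappa_o^2+4\omega^2}.\tag{5}$$

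Here $B$ is the gain spectrum seen by the transmon, normalized to $B(0)=1$. The second factor in its bound is the suppression by the optical cavity found in Ref. [10]. The first factor comes from the filter and does not involve $\kappa_o$.

Our main result turns this picture into a bound on the exact dynamics (Appendix B). Assume Eq. (4) and $C\ge1$, and choose $J$ such that $\gamma\tau=\ln(1+\eta)$. Then

$$\boxed{\,1-F\le\frac{1-\eta}{2}+\theta\,\eta\,\epsilon+K\big(\delta+\sqrt{\epsilon\delta}\big)\,}\tag{6}$$

with

$$\theta=\ln2-\tfrac12<0.194,\qquad\delta=\frac1\tau\Big(\frac1G+\frac1{\kappa_o}\Big)\Big(1+\frac G\Gamma\Big).\tag{7}$$

The constant $K$ depends only on $d$, so the last term in Eq. (6) vanishes for long pulses. For a broad optical cavity we can take $G=8\Gamma$. The blockade error is then $O(\Gamma^4/\chi^4)$, and the hierarchy $\kappa\ll g\ll\chi$ is replaced by $\kappa_b\ll\Gamma\ll\chi$.

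The condition on $\chi$ can also be removed. A fourth lossless resonator places an exact transmission zero at the $1\to2$ transition (Appendix A3). For every $\chi>0$, every $\kappa_o$, and every $C\ge1$, the resulting circuit achieves

$$\limsup_{\tau\to\infty}\,(1-F)\le\frac{1-\eta}{2}+\frac{\theta\,\eta}{C}.\tag{8}$$

Table I compares Eq. (6) with the numerical fidelities of Ref. [10]. In the second and third rows, much of the gain arises because the microwave qubit ends in the transmon and need not leave through a lossy resonator. In the last row, the optical cavity alone would reduce the second-pair rate only by a factor of 0.61.

**Table I.** Long-pulse values of Eq. (6) for the three-resonator filter and a coherent transmon with $\chi/2\pi=100$ MHz. Rates are in units of $2\pi\times$MHz. The values of $g$ and $G$ refer to our scheme.

| $\kappa_{o,c}$ | $\kappa_{o,i}$ | $\kappa_b$ | $g$ | $G$ | $F$, Ref. [10] | $F$, Eq. (6) |
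|---|---|---|---|---|---|---|
| 2 | 0 | 0 | 4 | 32 | 0.995 | > 0.9999 |
| 2 | 0.1 | 0.1 | 4 | 32 | 0.950 | > 0.975 |
| 2 | 0.2 | 0.2 | 4 | 32 | 0.911 | > 0.953 |
| 500 | 0 | 0.1 | 16 | 20 | no blockade | > 0.990 |

*Cooperativity limit.*—We next ask how much better any source built on the same transducer could be. We allow $b$ to have an arbitrary nonlinearity and to be coupled to an arbitrary driven microwave circuit. The pump may have any predetermined complex waveform with $|g(t)|\le g$. We assume only the following:

- The optical mode is linear, has fixed decay rates, and receives vacuum inputs.
- The loss $\kappa_b$ goes into an inaccessible vacuum bath.
- The optical qubit is a fixed temporal mode, and no post-selection is made.

The microwave qubit may be an outgoing mode or a memory that is decoupled at the end. Both our single-rail source and that of Ref. [10] belong to this class. For $C>1$, every such source obeys (Appendix C)

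$$1-F\ge\max\Big\{\frac{1-\eta}{2},\ \big(\sqrt{3/2}-1\big)^2\,\frac{C-1}{C^2}\Big\}.\tag{9}$$

Equation (8) is thus optimal within a factor $1+3.83\,C/(C-1)$. For $\eta=1$ and large $C$, the best possible infidelity lies between $0.050/C$ and $0.194/C$.

One could instead prepare a microwave Bell pair and convert half of it with a red-detuned pump. Under the same assumptions, every red-detuned source obeys

$$1-F\ge\frac{1-\eta}{2}+\frac{\eta}{2(1+C)}.\tag{10}$$

This is the Bell-pair form of the familiar $C/(1+C)$ limit on retrieval efficiency [15]. The right-hand side of Eq. (8) is smaller for all $C\ge1$, and at large $C$ its microwave-loss term is smaller by a factor of 2.59. The advantage comes from the order of events: with a blue-detuned pump, there is no microwave excitation to lose until the optical photon has been created.

*Dual-rail encoding.*—The term $(1-\eta)/2$ can be removed by post-selection. Following Ref. [10], we take two copies of the source, add a cross-Kerr term $\chi_cq_1^\dagger q_1q_2^\dagger q_2$, and discard events in which either the optical or the microwave side is empty. The target is

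$$|\Psi^+\rangle=\big(|10\rangle_o|10\rangle_q+|01\rangle_o|01\rangle_q\big)/\sqrt2 .$$

The filters now also block excitation of the second transmon. Define

$$\epsilon'=\epsilon+B(\chi_c),\qquad\epsilon_d=\frac{\epsilon'}2\ln\Big(1+\frac2{\epsilon'}\Big).$$

In the long-pulse limit, the success probability and the post-selected fidelity satisfy (Appendix D)

$$P_{\rm post}\ge\eta\,(1-\epsilon_d),\qquad1-F_{\rm post}\le\frac{\epsilon_d}{\eta\,(1-\epsilon_d)}.\tag{11}$$

Neither $\chi$ nor $\chi_c$ has to exceed $\kappa_o$.

As an example, take $(\kappa_c,\kappa_i,g,\chi_c)/2\pi=(2,0.5,10,100)$ MHz, a point in the range scanned in Ref. [10]. The fits given there yield $P_{\rm post}\approx0.68$ and $F_{\rm post}\approx0.965$. With $\kappa_b=\kappa_i$, $\chi=\chi_c$, and $G/2\pi=80$ MHz, Eq. (11) gives $P_{\rm post}>0.79$ and $F_{\rm post}>0.985$.

*Discussion.*—We have shown that deterministic Bell-pair generation by SPDC needs neither a narrow optical cavity nor strong coupling. For long pulses, the escape efficiency and the cooperativity determine the best single-rail infidelity up to a constant factor.

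The scheme has two costs. First, the transmon must stay coherent during the pulse. Markovian transmon noise with jump operators $L_k$ changes the state by at most $\tau\sum_k\|L_k\|^2$ in trace distance, and this amount must be added to Eq. (6). We have not evaluated $K$, so the rigorous numbers above are long-pulse limits. A separate golden-rule estimate (Appendix E) suggests $F\approx0.97$ for the last row of Table I with $\tau=9\ \mu$s and a transmon lifetime of $300\ \mu$s.

Second, a broad cavity also emits background photons, at a rate near $\Gamma$ over a band of width of order $G$. Their spectrum vanishes at the signal frequency, and Eq. (6) includes their effect on the selected mode. The receiver must reject the other modes, which can be done with linear optics outside the transducer.

Open questions include the exact constant between Eqs. (8) and (9), the need for the logarithm in $\epsilon_d$, and the effect of pump-induced heating. Entangled optical inputs and feedback onto the pump fall outside the assumptions of Eqs. (9) and (10) and may do better.

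## Appendix A: Response of the Filtered Transducer

### 1. Spectra

We set $J=0$ and use the convention $o_{\rm out}=o_{\rm in}+\sqrt\kappa\,o$. The two optical ports drive $a$ through a single combination $a_{\rm in}$. The collected field is $\sqrt\eta\,a_{\rm out}+\sqrt{1-\eta}\,a_\perp$, where the vacuum field $a_\perp$ never meets the system. Intrinsic optical loss is therefore exactly a pure-loss channel $\mathcal L_\eta$ acting on $a_{\rm out}$.

The Langevin equations are

$$\begin{aligned}\dot a^\dagger&=-igb-\tfrac{\kappa_o}2a^\dagger-\sqrt{\kappa_o}\,a_{\rm in}^\dagger,\\\dot b&=iga^\dagger-iGc_1-\tfrac{\kappa_b}2b-\sqrt{\kappa_b}\,b_{\rm in},\\\dot c_1&=-iGb-2iGc_2,\\\dot c_2&=-2iGc_1-iGc_3-4Gc_2-\sqrt{8G}\,c_{\rm in},\\\dot c_3&=-iGc_2 .\end{aligned}$$

For time dependence $e^{st}$ with $s=-i\omega$, define

$$\ell=\frac{\kappa_o}{\kappa_o+2s},\qquad y=s+\frac{\kappa_b-\Gamma\ell}2,\qquad Q=s^2+4Gs+G^2,$$

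$$z=s+\frac{4G^2s}Q,\qquad D=yz+G^2 .$$

Eliminating $a^\dagger$, $c_2$, and $c_3$ gives $yb=-iGc_1+\xi_b$ and $zc_1=-iGb+\xi_c$, with

$$\xi_b=-i\sqrt\Gamma\,\ell\,a_{\rm in}^\dagger-\sqrt{\kappa_b}\,b_{\rm in},\qquad\xi_c=2iG\sqrt{8G}\,\frac sQ\,c_{\rm in}.$$

The coefficient in $\xi_c$ has squared modulus $2\,{\rm Re}\,z=32G^3\omega^2/|Q|^2$. The solution is

$$c_1=\frac{y\xi_c-iG\xi_b}D,\qquad b=\frac{z\xi_b-iG\xi_c}D,\qquad a_{\rm out}^\dagger=(1-2\ell)a_{\rm in}^\dagger-i\sqrt\Gamma\,\ell\,b.\tag{A1}$$

The response of $c_1$ to $a_{\rm in}^\dagger$ is $h=-G\sqrt\Gamma\,\ell/D$. The optical and microwave inputs contribute the following spectra to $c_1$:

$$S_+=|h|^2=\frac{\Gamma G^2|\ell|^2}{|D|^2},\qquad S_-=\frac{\kappa_bG^2+2|y|^2\,{\rm Re}\,z}{|D|^2}.\tag{A2}$$

The photon spectrum of $a_{\rm out}$ is

$$n(\omega)=\Gamma|\ell|^2\,\frac{\kappa_b|z|^2+2G^2\,{\rm Re}\,z}{|D|^2}.\tag{A3}$$

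These functions are even in $\omega$. Because $z(0)=0$,

$$S_+(0)=\Gamma/G^2,\qquad S_-(0)/S_+(0)=1/C,\qquad n(\omega)=O(\omega^2).\tag{A4}$$

The function in Eq. (5) is $B(\omega)=S_+(\omega)/S_+(0)$.

### 2. Stability and memory time

Expanding $QD$ gives

$$QD=(s+G)^4(1+w),\qquad w=\frac{\kappa_b-\Gamma\ell}2\,\rho,\qquad\rho=\frac{s(s^2+4Gs+5G^2)}{(s+G)^4}.$$

For a transfer function $x$ with impulse response $x(t)$, write $|x|_j=\int_0^\infty t^j|x(t)|\,dt$, counting any delta function at $t=0$. Products obey $|xx'|_0\le|x|_0|x'|_0$ and $|xx'|_1\le|x|_1|x'|_0+|x|_0|x'|_1$.

The partial fractions

$$\rho=\frac1{s+G}+\frac G{(s+G)^2}-\frac{2G^3}{(s+G)^4},\qquad\frac\rho s=\frac1{(s+G)^2}+\frac{2G}{(s+G)^3}+\frac{2G^2}{(s+G)^4}$$

give $|\rho|_0\le4/G$ and $|\rho/s|_0=5/G^2$. We also have $|\ell|_0=1$ and $\Gamma s\ell=2g^2(1-\ell)$. Under Eq. (4), it follows that

$$|w|_0\le\frac{2\kappa_b}G+\min\Big\{\frac{2\Gamma}G,\frac{10g^2}{G^2}\Big\}\le\frac12 .$$

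The characteristic polynomial of the Langevin equations is $(s+\kappa_o/2)(s+G)^4(1+w)$. It therefore has no root with ${\rm Re}\,s\ge0$, which proves stability. On the frequency axis, $|1+w|\ge1/2$ and

$$|Q|^2=G^4+14G^2\omega^2+\omega^4\le4(G^2+\omega^2)^2 .$$

Inserting these in Eq. (A2) proves the bound in Eq. (5).

Let $T=1/G+1/\kappa_o$. We say that $x$ has *size* $M$ if $|x|_0=O(M)$ and $|x|_1=O(MT)$ with absolute constants. Sizes multiply. The functions $\ell$, $G/(s+G)$, and $s/(s+G)$ have size 1, and $\Gamma s\ell/(s+G)$ has size $\min(\Gamma,g^2/G)\le G$. Hence $w$ has size 1, and so does $(1+w)^{-1}$ by its geometric series.

Equation (A1) now shows that $h$ has size $\sqrt\Gamma/G$, and that the responses of $c_1$ to the microwave inputs have size $G^{-1/2}$. Finally, Eq. (A3) gives $n/\omega^2=O\big(\Gamma G|\ell|^2/(G^2+\omega^2)^2\big)$, so

$$\int\frac{n(\omega)}{\omega^2}\,d\omega=O\Big(\frac{\Gamma\min(G,\kappa_o)}{G^3}\Big)=O(1/G).\tag{A5}$$

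### 3. An exact zero for arbitrary Kerr strength

Add a lossless resonator $c_4$ with Hamiltonian

$$Gc_4^\dagger c_4+\zeta(c_1^\dagger c_4+\text{h.c.})+\frac{\zeta^2}Gc_1^\dagger c_1,$$

and couple the transmon to $c_1+(G+2\chi)c_4/\zeta$ in place of $c_1$. The new mode changes $z$ to

$$z+\frac{\zeta^2}{s+iG}+\frac{i\zeta^2}G .$$

The added terms are imaginary on the frequency axis and cancel at $s=0$. Since $c_4=\zeta c_1/(\omega-G)$, the operator seen by the transmon is $c_1(\omega+2\chi)/(\omega-G)$. Its spectra therefore satisfy

$$S_+(-2\chi)=0,\qquad S_+(0)>0,\qquad S_-(0)/S_+(0)=1/C,$$

and we still have $n=O(\omega^2)$.

It remains to check stability. For small $\zeta$, the five original roots stay in the left half-plane. The new root is

$$s=-iG-\zeta^2\,(y/D)\big|_{s=-iG}+O(\zeta^4).$$

At $s=-iG$ we have ${\rm Re}\,z=G$, and Eq. (4) gives $|y-s|\le G/8$. Hence

$$|D|^2\,{\rm Re}(y/D)=|y|^2\,{\rm Re}\,z+G^2\,{\rm Re}\,y\ge\Big(\frac{49}{64}-\frac18\Big)G^3>0 .$$

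The network is thus stable for all sufficiently small $\zeta\ne0$.

## Appendix B: Fidelity of the Output State

Moments of bath correlation functions are known to bound the error of master equations [16], and the weak-coupling limit is known to extend to the bath state [17]. Here we apply moment bounds directly to the two amplitudes that determine $F$. Constants in $O(\cdot)$ depend only on $d$. We may assume that $\delta$ is below a fixed constant, since otherwise Eq. (6) holds trivially for large enough $K$.

### 1. Optical loss

The adjoint Kraus operators of $\mathcal L_\eta$ map $|\Phi\rangle$ to

$$\frac{(1-\eta)^{k/2}}{\sqrt2}\Big(|k,0\rangle+\sqrt{(k+1)\eta}\,|k+1,1\rangle\Big),\qquad k=0,1,\dots$$

These vectors are orthogonal. Their squared norms are at most $(1+\eta)/2$, because $1+(k+1)\eta\le(1+\eta)^{k+1}$.

Set $X=\gamma\tau=\ln(1+\eta)$ and $p=1-e^{-X}=\eta/(1+\eta)$. The $k=0$ vector is proportional to $|\Phi_p\rangle=\sqrt{1-p}\,|0,0\rangle+\sqrt p\,|1,1\rangle$. If $F'$ is the fidelity to $|\Phi_p\rangle$ before the loss, then

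$$\frac{1+\eta}2F'\le F\le\frac{1+\eta}2.\tag{B1}$$

### 2. Equations for the amplitudes

We work in the interaction picture of the $J=0$ dynamics. By Eq. (A1), $Jc_1(t)=\alpha(t)+\beta^\dagger(t)$, where $\alpha$ annihilates microwave input photons and $\beta$ annihilates optical ones. The interaction is

$$V(t)=q^\dagger(t)\,[\alpha(t)+\beta^\dagger(t)]+\text{h.c.},\qquad q^\dagger(t)=\sum_m\sqrt{m+1}\,e^{-2im\chi t}|m+1\rangle\langle m| .$$

The nonzero field commutators are $[\alpha(t),\alpha^\dagger(t')]=k_-(t-t')$ and $[\beta(t),\beta^\dagger(t')]=k_+(t-t')$, with

$$k_\pm(t)=J^2\int\frac{d\omega}{2\pi}\,S_\pm(\omega)\,e^{\pm i\omega t}.$$

These kernels are autocorrelations of the responses in Appendix A2. Since $J^2=G^2X/(\Gamma\tau)$, the kernel $k_+$ has size $1/\tau$ and $k_-$ has size $G/(\Gamma\tau)$. Note that $\delta=(T/\tau)(1+G/\Gamma)$.

Define

$$k_0=k_+,\qquad k_1=k_-+2e^{2i\chi t}k_+,\qquad\sigma_j=\int_0^\infty k_j\,dt .$$

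Equation (A4) gives $2\,{\rm Re}\,\sigma_0=\gamma$ and $2\,{\rm Re}\,\sigma_1=J^2[S_-(0)+2S_+(-2\chi)]=\epsilon\gamma$. Since $S_-$ is even, $\int_0^\infty k_-\,dt=\gamma/2C$. Hence $|\sigma_j|=O(1/\tau)$.

We choose the normalized input mode

$$a_v=\int v^*a_{\rm in}\,dt,\qquad v(t)=\sqrt{\gamma/p}\;e^{-\sigma_0t+it\,{\rm Im}\,\sigma_1}\quad(0<t<\tau),$$

with $v=0$ at other times. The maximum of $|v|$ and the total variation ${\rm TV}(v)$ are both $O(\tau^{-1/2})$. Let $f(t)=[a_v,\beta^\dagger(t)]=J(h*v^*)(t)$. Because $J\int h(t)\,dt=-\sqrt\gamma$,

$$\sup|f|=O(1/\tau),\qquad\int|f+\sqrt\gamma\,v^*|\,dt\le J\,|h|_1\,{\rm TV}(v)=O(\delta).\tag{B2}$$

Let $U$ be the propagator of $V$, let $\Omega$ be the input vacuum, and let $|1_v\rangle=a_v^\dagger|\Omega\rangle$. We follow the state $|\psi(t)\rangle=U(t,0)|\Omega,0\rangle$ through the amplitudes

$$m_0=\langle\Omega,0|\psi\rangle,\qquad m_1=\langle1_v,1|\psi\rangle .$$

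The Schrödinger equation gives

$$\begin{aligned}i\dot m_0&=\langle\Omega,1|\beta|\psi\rangle,\\i\dot m_1&=fm_0+\langle1_v,0|\alpha|\psi\rangle+\sqrt2\,e^{2i\chi t}\langle1_v,2|\beta|\psi\rangle.\end{aligned}\tag{B3}$$

Commuting the annihilation operators through $U$ onto the vacuum gives the exact identities

$$\begin{aligned}\alpha(t)|\psi(t)\rangle&=-i\int_0^tk_-(t-t')\,U(t,t')\,q(t')|\psi(t')\rangle\,dt',\\\beta(t)|\psi(t)\rangle&=-i\int_0^tk_+(t-t')\,U(t,t')\,q^\dagger(t')|\psi(t')\rangle\,dt'.\end{aligned}\tag{B4}$$

We insert these in Eq. (B3) and bound the error of replacing $U(t,t')$ by the identity. Let $|\phi(t)\rangle=U(t,t')R|\psi(t')\rangle$, where $R$ is $q(t')$ or $q^\dagger(t')$. The same commutation, with $\|q\|^2=d-1$, yields

$$\|\alpha(t)\phi(t)\|\le(d-1)|k_-|_0,\qquad\|\beta(t)\phi(t)\|\le(d-1)|k_+|_0 .$$

Acting to the left, $\alpha^\dagger$ annihilates both $\langle\Omega|$ and $\langle1_v|$. The operator $\beta^\dagger$ annihilates $\langle\Omega|$ and maps $\langle1_v|$ to $f\langle\Omega|$. For $x\in\{\Omega,1_v\}$, it follows that

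$$\big|\partial_t\langle x,m|\phi(t)\rangle\big|=\begin{cases}O(|k_+|_0)=O(1/\tau),&m=0,\\O(|k_-|_0+|k_+|_0+\sup|f|)=O(\delta/T),&m\ge1.\end{cases}\tag{B5}$$

The first case uses $\langle0|q^\dagger=0$.

In Eq. (B3), the kernel $k_-$ occurs only with $m=0$, so its replacement error is $O(|k_-|_1/\tau)=O(\delta/\tau)$. The terms with $k_+$ have error $O(|k_+|_1\,\delta/T)=O(\delta/\tau)$. We conclude that

$$\dot m_0=-k_0*m_0+O(\delta/\tau),\qquad\dot m_1=-ifm_0-k_1*m_1+O(\delta/\tau),\tag{B6}$$

where the convolutions run over $[0,t]$.

### 3. Solution

Let $\bar k_j(t)=\int_t^\infty k_j$, so that $|\bar k_j|_0\le|k_j|_1=O(\delta)$. Integration by parts gives

$$k_j*m_j=\sigma_jm_j-\bar k_j\,m_j(0)-\bar k_j*\dot m_j .$$

Define the residuals $r_0=\dot m_0+\sigma_0m_0$ and $r_1=\dot m_1+\sigma_1m_1+ifm_0$. From Eq. (B6) and $|m_j|\le1$,

$$\int_0^\tau|r_j|\le O(\delta)\Big(1+\int_0^\tau|\dot m_j|\Big),\qquad\int_0^\tau|\dot m_j|\le O(1)+\int_0^\tau|r_j| .$$

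For small $\delta$, these imply $\int_0^\tau|r_j|=O(\delta)$.

Since ${\rm Re}\,\sigma_j\ge0$, integration gives $m_0(t)=e^{-\sigma_0t}+O(\delta)$. Using Eq. (B2), we then find

$$|m_1(\tau)|=\frac1{\sqrt p}\int_0^Xe^{-x}e^{-\epsilon(X-x)/2}\,dx+O(\delta)\ \ge\ \sqrt p-\frac{\epsilon(X-p)}{2\sqrt p}-O(\delta).\tag{B7}$$

We absorb the relative phase of $m_0$ and $m_1$ into the transmon basis. Let $|\psi_p\rangle$ be the state with $a_v$ and the transmon in $|\Phi_p\rangle$ and all other input modes empty. Then

$$|\langle\psi_p|\psi(\tau)\rangle|^2=\big(\sqrt{1-p}\,|m_0|+\sqrt p\,|m_1|\big)^2\ge1-\epsilon(X-p)-O(\delta).\tag{B8}$$

### 4. The outgoing mode

An output field commutes with $V$ at all later times. The physical output is therefore described by the $J=0$ operator $a_{\rm out}$ of Eq. (A1), evaluated in the state $|\psi(\tau)\rangle$.

The coefficient $r(\omega)$ of $a_{\rm in}$ in $a_{\rm out}$ obeys $|r|^2=1+n$, so it can be inverted. Hence there is a normalized output mode of the form

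$$A=\mu\,a_v+\sqrt{\mu^2-1}\;e^\dagger,\qquad\mu^{-2}=\int\frac{d\omega}{2\pi}\,\frac{|\tilde v(\omega)|^2}{1+n(\omega)},$$

where $e$ is a microwave input mode. The Fourier transform of $v$ satisfies $|\tilde v|\le{\rm TV}(v)/|\omega|$. Equation (A5) then gives $1-\mu^{-2}=O(1/(G\tau))=O(\delta)$.

Write $A=Wa_vW^\dagger$, with $W$ a two-mode squeezer on $a_v$ and $e$. In the state $W|\psi_p\rangle$, the mode $A$ and the transmon are exactly in $|\Phi_p\rangle$. Moreover,

$$\langle\psi_p|W|\psi_p\rangle=\frac{1-p}\mu+\frac p{\mu^2}=1-O(\delta).$$

Combining this with Eq. (B8) through the triangle inequality for the trace distance gives

$$\sqrt{1-F'}\le\sqrt{\epsilon(X-p)+O(\delta)}+O(\sqrt\delta).$$

The function $\tfrac{1+\eta}2(X-p)=\tfrac12[(1+\eta)\ln(1+\eta)-\eta]$ is convex, vanishes at $\eta=0$, and equals $\theta$ at $\eta=1$. It is therefore at most $\theta\eta$, and Eq. (B1) yields Eq. (6).

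For the fixed network of Appendix A3, choose $J^2S_+(0)=X/\tau$. All impulse responses decay exponentially, and $n/\omega^2$ is integrable. Each step above then holds with $O(\delta)$ replaced by $O(1/\tau)$, with constants that depend on the network and a constant phase in Eq. (B2). Since now $\epsilon=1/C$, Eq. (8) follows.

## Appendix C: Bounds for Arbitrary Microwave Circuits

### 1. A conserved field

The first bound in Eq. (9) is the upper bound in Eq. (B1). For the second, we use only the optical equation of motion and the input-output relation of the loss port:

$$\dot a=-\tfrac{\kappa_o}2a+ig(t)b^\dagger-\sqrt{\kappa_o}\,a_{\rm in},\qquad b_{\rm out}=b_{\rm in}+\sqrt{\kappa_b}\,b .$$

Both hold for any microwave circuit.

The cavity susceptibility has modulus at most $2/\kappa_o$. Any normalized optical output mode can therefore be written as

$$A=A_0+\int j(t)\,b^\dagger(t)\,dt,\qquad\int|j|^2dt\le\Gamma,$$

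where $A_0$ is a normalized vacuum input mode. Substituting $b=(b_{\rm out}-b_{\rm in})/\sqrt{\kappa_b}$ gives

$$A-A_0=\sqrt{C'}\,(E^\dagger-E_0^\dagger),\qquad C'\le C,\tag{C1}$$

where $E$ and $E_0$ are normalized output and input modes of the loss bath.

We may take $C'=C$. To see this, replace $E$ by $\sqrt{C'/C}\,E+\sqrt{1-C'/C}\,e'$, with $e'$ an idle vacuum mode, and do the same for $E_0$.

With $\lambda=C^{-1/2}<1$, Eq. (C1) states that the bosonic mode

$$Z=\frac{E-\lambda A^\dagger}{\sqrt{1-\lambda^2}}=\frac{E_0-\lambda A_0^\dagger}{\sqrt{1-\lambda^2}}\tag{C2}$$

is unaffected by the circuit.

### 2. Fidelity bound

Let $P$ project onto the vacuum of $Z$. Its range has the orthonormal basis

$$(1-\lambda^2)^{(k+1)/2}\sum_{m\ge0}\lambda^m\binom{k+m}m^{1/2}|k+m\rangle_A|m\rangle_E,\qquad k\ge0.\tag{C3}$$

The same expansion holds in the input modes, which are empty. The actual global state $\psi$, purified if necessary, thus has

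$$\|P\psi\|^2=1-\lambda^2\equiv\cos^2\vartheta_1 .$$

Next, project $\psi$ onto the Bell state of $A$ and the microwave qubit, and normalize. The result $\psi'$ makes an angle $\arccos\sqrt F$ with $\psi$. In $\psi'$, the mode $A$ is an equal mixture of $|0\rangle$ and $|1\rangle$ and is uncorrelated with $E$. Equation (C3) gives

$$\tfrac12\big({}_A\langle0|P|0\rangle_A+{}_A\langle1|P|1\rangle_A\big)=(1-\lambda^2)\Big[\big(1-\tfrac{\lambda^2}2\big)|0\rangle\langle0|_E+\tfrac{\lambda^2}2|1\rangle\langle1|_E\Big].$$

Whatever the state of $E$, it follows that

$$\|P\psi'\|^2\le(1-\lambda^2)(1-\lambda^2/2)\equiv\cos^2\vartheta_2 .$$

The triangle inequality for angles now gives $\arccos\sqrt F\ge\vartheta_2-\vartheta_1$. Taking the sine,

$$\sqrt{1-F}\ge\lambda\sqrt{1-\lambda^2}\;\frac{\sqrt{3-\lambda^2}-\sqrt{2-\lambda^2}}{\sqrt2}\ge\lambda\sqrt{1-\lambda^2}\,\big(\sqrt{3/2}-1\big).$$

Squaring proves Eq. (9).

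### 3. Red-detuned pump

For a red-detuned pump, $b^\dagger$ is replaced by $b$ in the optical equation. We apply the steps leading to Eq. (C1) to a mode of $a_{\rm out}$ and obtain $A-\sqrt C\,E=A_0-\sqrt C\,E_0$. The mode $(A-\sqrt C\,E)/\sqrt{1+C}$ is therefore in vacuum, so $A$ is the output of a pure-loss channel with transmission $C/(1+C)$.

Including $\mathcal L_\eta$, the total transmission is $\eta C/(1+C)$. The upper bound in Eq. (B1), evaluated at this transmission, is Eq. (10).

## Appendix D: Dual-Rail Fidelity and Probability

The two rails have independent inputs, so Eqs. (B4) and (B5) hold for each rail. The ground-state amplitude now has kernel $k_0=2k_+$. The two amplitudes with one excited transmon and one photon in the same rail are equal by symmetry. They obey Eq. (B6) with

$$k_1=k_-+\big(2e^{2i\chi t}+e^{-i\chi_ct}\big)k_+ .$$

The last term describes excitation of the other transmon. Thus $2\,{\rm Re}\,\sigma_0=2\gamma$ and $2\,{\rm Re}\,\sigma_1=\epsilon'\gamma$.

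Set $X=2\gamma\tau$ and $p=1-e^{-X}$, normalize $v$ accordingly, and let $\tau\to\infty$ at fixed $X$. Appendices B3 and B4 then give, for the fidelity $F'$ to $|\Psi^+\rangle$ before optical loss,

$$F'\ge\frac1p\Big(\int_0^Xe^{-x}e^{-\epsilon'(X-x)/4}dx\Big)^2\ge p-\frac{\epsilon'}2(X-p).$$

The choice $X=\ln(1+2/\epsilon')$ gives $F'\ge1-\epsilon_d$.

Let $\Pi$ be the post-selection projector and $\Pi_+=|\Psi^+\rangle\langle\Psi^+|$. Since $\Pi\ge\Pi_+$ and $\mathcal L_\eta^\dagger(\Pi_+)\ge\eta\,\Pi_+$, we have $P_{\rm post}\ge\eta F'$.

The operator $\mathcal L_\eta^\dagger(\Pi-\Pi_+)$ lies between 0 and 1 and has zero expectation in $|\Psi^+\rangle$. It is therefore at most $1-\Pi_+$, which gives $P_{\rm post}(1-F_{\rm post})\le1-F'$. These two inequalities prove Eq. (11).

## Appendix E: Estimate at Finite Pulse Length

This appendix gives a leading-order estimate, and none of the bounds above relies on it. We take $\eta=1$ and $\kappa_b\ll\Gamma\ll G\ll\chi,\kappa_o$. In this regime,

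$$S_+\simeq\frac{\Gamma G^2|Q|^2}{(G^2+\omega^2)^4},\qquad S_-\simeq\frac{32G^3\omega^4}{(G^2+\omega^2)^4},\qquad\frac{J^2}{G^2}=\frac{\ln2}{\Gamma\tau}.$$

Three processes add to the long-pulse infidelity. First, off-resonant pairs scatter from the transmon and dephase it, at the golden-rule rate

$$J^4\int\frac{d\omega}{2\pi}\frac{S_+S_-}{\omega^2}=\frac{41}{32}\,\frac{\Gamma J^4}{G^4}.$$

Second, switching off $J$ abruptly leaves a fraction $J^2/G^2$ of the excited population in the linear modes. Third, the transmon spends a mean time $(1-p/X)\tau\approx0.28\,\tau$ in $|1\rangle$, during which it relaxes with lifetime $T_1$.

The three contributions sum to approximately

$$\frac{0.96}{\Gamma\tau}+0.28\,\frac{\tau}{T_1}.$$

For the last row of Table I, $\Gamma/2\pi=2.05$ MHz. With $T_1=300\ \mu$s, the sum has its minimum of about 0.017 near $\tau=9\ \mu$s.
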